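\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\Nl}[1]{N^{1,#1}_{\mathrm{loc}}}
\newcommand{\Ll}[1]{L^{#1}_{\mathrm{loc}}}
\newcommand{\oB}{\overline{B}}
\newcommand{\jac}{\mathcal{J}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\FDP}{FDP}
\DeclareMathOperator{\FDA}{FDA}

\title[Sharp comparison of distortions]{Sharp comparison of distortions for mappings between metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

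\begin{abstract}
We compare distortion along paths with analytic distortion for maps of class $\Nl1$ between arbitrary metric surfaces. Finite distortion along paths always implies finite analytic distortion; a special case answers a question of Meier and Rajala. The converse holds for planar targets and for homeomorphisms, among other cases, but it is false in general. All comparison constants are sharp. The main tool is a pointwise formula for upper and lower gradients, which also shows that on a metric surface they do not depend on the Sobolev exponent.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns two ways of measuring the distortion of a map between \emph{metric surfaces}, that is, metric spaces homeomorphic to planar domains whose Hausdorff $2$-measure is finite on compact sets. Meier and Rajala \cite{MR24} compared the two for $\Nl2$-maps into the plane. We treat arbitrary targets and all Sobolev exponents, and we find the best constants.

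We begin with the definitions. Let $X$ and $Y$ be metric surfaces. A continuous map $f\colon X\to Y$ is \emph{sense-preserving} if $\deg(y,f,\Omega)\ge1$ whenever $\Omega\Subset X$ is a domain and $y\in f(\Omega)\setminus f(\partial\Omega)$. Continuity is not required in \cite{MR24}, but it is automatic in the setting of that paper \cite[Remark 2.3]{MR23}. For $f\in\Nl p(X,Y)$, $p\geq1$, let $\rho_f^u$ be the minimal weak upper gradient and $\rho_f^l$ the maximal weak lower gradient, see Section \ref{sec:sob}. By Theorem \ref{thm:grad} below they do not depend on $p$. Put
\[
J_f(x)=\limsup_{r\to0}\frac{\hm^2(f(\oB(x,r)))}{\pi r^2}.
\]
The \emph{distortion along paths} $K_f(x)$ and the \emph{analytic distortion} $C_f(x)$ are the least numbers in $[1,\infty)$ for which
\[
\rho_f^u(x)\le K_f(x)\,\rho_f^l(x)\qquad\text{and}\qquad \rho^u_f(x)^2\le C_f(x)\,J_f(x),
\]
with the value $\infty$ if there is no such number. A sense-preserving $f\in\Nl1(X,Y)$ belongs to $\FDP(X,Y)$ if $K_f<\infty$ almost everywhere, and to $\FDA(X,Y)$ if $C_f<\infty$ almost everywhere.

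We call $x\in X$ \emph{regular} if there are $\delta>0$ and a $1$-Lipschitz curve $\gamma\colon[-\delta,\delta]\to X$ with $\gamma(0)=x$ and
\begin{equation}\label{eq:reg}
d(\gamma(-s),\gamma(t))\ge \tfrac12(s+t)\qquad\text{for all } s,t\in[0,\delta].
\end{equation}
The set of regular points is denoted by $R_X$. This is a variant of the curve-regular points of \cite{MR26}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be metric surfaces and let $f\in\Nl1(X,Y)$ be sense-preserving.
\begin{enumerate}
\item If $f\in\FDP(X,Y)$, then $f\in\FDA(X,Y)$ and $C_f\le 2K_f$ almost everywhere.
\item If $f\in\FDA(X,Y)$, then $f\in\FDP(X,Y)$ and $K_f\le 2C_f$ almost everywhere, provided that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y=\R^2$;
\item $f\in\Nl2(X,Y)$ and almost every point of $Y$ is regular;
\item all components of all fibers of $f$ are compact.
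\end{enumerate}
\end{enumerate}
If $Y=\R^2$, then the estimates improve to
\[
C_f\le\frac\pi2K_f\qquad\text{and}\qquad K_f\le\frac4\pi C_f .
\]
None of the four constants can be lowered.
\end{thm}

For $Y=\R^2$ and $f\in\Nl2(X,\R^2)$, both implications were proved in \cite[Theorem 1.1]{MR24} with the constant $4\sqrt2$, the first one under the additional hypothesis $K_f\in\Ll1(X)$. Whether this hypothesis is needed was left open there. Condition (c) covers all discrete maps and all proper maps, in particular homeomorphisms and weakly quasiconformal maps. The implication in Part (2) is the one that holds unconditionally in \cite{MR24}. For general targets it fails, and neither half of Condition (b) can be dropped.

\begin{thm}\label{thm:example}
There are metric surfaces $X,Y$ and a map $f\in\Nl2(X,Y)$ with $J_f\in L^1(X)$ and $f\in\FDA(X,Y)\setminus\FDP(X,Y)$.

For every $1\le p<2$ there is also such a map in $\Nl p(X,Y)$, with $J_f$ merely finite almost everywhere, for which almost every point of $Y$ is regular.
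\end{thm}

Theorem \ref{thm:main} and a theorem of Williams \cite{Wil12} extend \cite[Corollary 1.2]{MR24} to arbitrary targets. A homeomorphism $f$ is \emph{geometrically quasiconformal} if $\Mod_2 f(\Gamma)$ and $\Mod_2\Gamma$ are comparable, uniformly over all curve families $\Gamma$.

\begin{corollary}\label{cor:qc}
For a homeomorphism $f\colon X\to Y$ between metric surfaces the following conditions are quantitatively equivalent:
\begin{enumerate}
\item $f\in\Nl2(X,Y)$ and $K_f\in L^\infty(X)$;
\item $f\in\Nl2(X,Y)$ and $C_f\in L^\infty(X)$;
\item there is $C\geq1$ with $\Mod_2\Gamma\le C\Mod_2f(\Gamma)$ for all curve families $\Gamma$.
\end{enumerate}
If they hold, then $f$ is geometrically quasiconformal if and only if $f^{-1}\in\Nl2(Y,X)$, and in that case $\|K_{f^{-1}}\|_\infty=\|K_f\|_\infty$.
\end{corollary}

These results rest on a formula for the two gradients. A \emph{patch} in $X$ is a compact subset of $R_X$ that is bi-Lipschitz equivalent to a subset of $\R^2$.

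\begin{thm}\label{thm:grad}
Let $X$ be a metric surface, $Y$ a separable metric space, $1\le p<\infty$, and $f\in\Nl p(X,Y)$. Then $\rho_f^u=\rho_f^l=0$ almost everywhere in $X\setminus R_X$, and almost all of $R_X$ is covered by countably many patches on which $f$ is Lipschitz. If $E$ is any patch on which $f$ is Lipschitz, then for almost every $x\in E$
\begin{equation}\label{eq:grad}
\rho_f^u(x)=\limsup_{E\ni x'\to x}\frac{d(f(x'),f(x))}{d(x',x)},\qquad
\rho_f^l(x)=\liminf_{E\ni x'\to x}\frac{d(f(x'),f(x))}{d(x',x)}.
\end{equation}
In particular, $\rho^u_f$ and $\rho_f^l$ do not depend on $p$.
\end{thm}

In general metric measure spaces, minimal weak upper gradients do depend on $p$ \cite{DMS15}.

Two recent papers are close to this one. Meier and Rajala \cite[Theorem 1.8]{MR26} proved that almost every curve has zero length in the singular part of a metric surface, which agrees with $X\setminus R_X$ up to a null set. The vanishing of the gradients in $X\setminus R_X$ is therefore due to them. Combined with \cite{MR24} and a short additional argument, their theorem would also give Part (1) of Theorem \ref{thm:main} for $\Nl2$-maps into the plane, with a larger constant. Their proof treats the uniformizing map. In Proposition \ref{prop:lusin} we adapt it, using degree theory, to all sense-preserving $\Nl2$-maps between metric surfaces. This extends the theorem of Mal\'y and Martio \cite{MM95} on Lusin's condition (N), in the case of such maps, to non-smooth targets.

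Lytchak and Soultanis \cite[Lemma 3.1]{LS26} computed the minimal $2$-weak upper gradients of real-valued functions on bi-Lipschitz pieces. Lemma \ref{lem:level} uses the same level sets as their proof. Formula \eqref{eq:grad} extends their result to lower gradients, metric targets and all $p\ge1$, and it turns the inequalities of \cite[Section 3]{MR23} into identities. For $p<2$ the composition of $f$ with a uniformizing map need not be a Sobolev map, so the method of \cite{MR23,MR24} is not available, and the existence of Lipschitz pieces has to be proved as well.

\section{Preliminaries}

\subsection{Notation}
Metric surfaces carry the measure $\hm^2$, normalized to agree with Lebesgue measure $|\cdot|_2$ in $\R^2$. For topological purposes we identify them with planar domains, and degrees are computed in this identification. We write $N(y,f,A)$ for the number of points of $f^{-1}(y)\cap A$. Curves are defined on compact intervals, an \emph{arc} is an injective curve, $|\gamma|$ is the image of $\gamma$, and $|\gamma'|$ is its metric speed.

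\subsection{Sobolev maps and gradients}\label{sec:sob}
We refer to \cite{HKST15} for the $p$-modulus $\Mod_p$ and for the facts in this subsection. A family of rectifiable curves has $p$-modulus zero if and only if some Borel function $0\le g\in \Ll p(X)$ has infinite integral over each of its members. A Borel function $\rho\geq0$ is an \emph{upper gradient} of $f\colon X\to Y$ if
\begin{equation}\label{eq:ug}
d(f(\gamma(a)),f(\gamma(b)))\le\int_\gamma\rho\,ds
\end{equation}
for all rectifiable $\gamma\colon[a,b]\to X$. It is a \emph{$p$-weak upper gradient} if this holds outside a family of $p$-modulus zero. The space $\Nl p(X,Y)$ consists of the Borel maps that have an upper gradient in $\Ll p(X)$ and satisfy $d(y,f(\cdot))\in\Ll p(X)$ for some $y\in Y$. Such a map has a minimal $p$-weak upper gradient $\rho_f^u\in\Ll p(X)$, and $\rho_f^u$ is a limit in $\Ll p(X)$ of upper gradients.

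Following \cite{MR23}, a Borel function $0\le\rho\le\rho_f^u$ is a \emph{$p$-weak lower gradient} of $f$ if
\begin{equation}\label{eq:lg}
\ell(f\circ\gamma)\ge\int_\gamma\rho\,ds
\end{equation}
for $p$-almost every rectifiable $\gamma$ along which $f$ is continuous. We denote by $\rho_f^l$ the one that is maximal in the almost everywhere sense. Its existence for every $p$ is part of the proof of Theorem \ref{thm:grad}.

\subsection{Metric differentiability}
For a seminorm $n$ on $\R^2$ let $J(n)=\pi/|\{n\le1\}|_2$. This is zero if $n$ is not a norm.

\begin{thm}[Kirchheim \cite{Kir94}]\label{thm:kir}
Let $F$ be a Lipschitz map from a compact set $G\subset\R^2$ to a metric space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For almost every $z\in G$ there is a seminorm $\md F_z$ such that $d(F(z'),F(z))=\md F_z(z'-z)+o(|z'-z|)$ as $z'\to z$ in $G$.
\item $\int_AJ(\md F_z)\,dz=\int N(y,F,A)\,d\hm^2(y)$ for Borel sets $A\subset G$.
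\item The set where $\md F_z$ is a norm is, up to a null set, a countable union of compact sets on which $F$ is bi-Lipschitz.
\item $\hm^2(F(G)\cap\oB(y,r))/(\pi r^2)\to1$ as $r\to0$ for almost every $y\in F(G)$.
\end{enumerate}
Moreover, if a curve $\gamma$ is parametrized by arclength, then for almost every $t$ we have $d(\gamma(s),\gamma(s'))=|s-s'|+o(|s-t|+|s'-t|)$.
\end{thm}

The last statement gives
\begin{equation}\label{eq:inR}
\gamma(t)\in R_X\quad\text{for almost every } t
\end{equation}
whenever $\gamma$ is a curve in $X$ parametrized by arclength. The set $R_X$ is $\sigma$-compact, by the Arzel\`a--Ascoli theorem.

\subsection{Coarea and density estimates}
For a continuous function $v$ on $X$, let $\mathcal A_v$ be the union of the non-degenerate components of its level sets.

\begin{thm}\label{thm:coarea}
Let $X$ be a metric surface and $g\colon X\to[0,\infty]$ a Borel function.
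\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(\cite[2.10.25]{Fed69})} If $v\colon X\to\R$ is $L$-Lipschitz, then
\[
\int^*_\R\int_{v^{-1}(t)}g\,d\hm^1\,dt\le\frac{4L}\pi\int_Xg\,d\hm^2.
\]
\item \textup{(\cite[Theorem 1.6]{MN24})} If $v\in\Nl2(X,\R)$ is continuous, then $\mathcal A_v$ is a Borel set and
\[
\int^*_\R\int_{v^{-1}(t)\cap\mathcal A_v}g\,d\hm^1\,dt\le\frac4\pi\int_Xg\,\rho_v^u\,d\hm^2.
\]
\end{enumerate}
\end{thm}

\begin{lemma}[{\cite[2.10.19]{Fed69}}]\label{lem:dens}
Let $\nu$ be a finite Borel measure on a metric space $Z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\limsup_{r\to0}\nu(\oB(x,r))/r^2\ge a>0$ for all $x\in A$, then $\hm^2(A)\le c\,a^{-1}\nu(Z)$, where $c$ is an absolute constant.
\item If $E$ is Borel, then $\nu(\oB(x,r)\setminus E)=o(r^2)$ for $\hm^2$-almost every $x\in E$.
\end{enumerate}
\end{lemma}

\subsection{Continua}
We use the following classical facts, see \cite{Why42} and \cite[Section 4.4]{AT04}.
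\begin{enumerate}[label=(T\arabic*)]
\item If a closed subset of a closed disc separates two points in the disc, then so does one of its components. A locally connected planar continuum that separates two points in the plane contains a Jordan curve that separates them.
\item Let $S_1,S_2$ be disjoint closed subsets of a compact metric space $S$. If no component of $S$ meets both, then $S$ is the union of two disjoint compact sets containing $S_1$ and $S_2$, respectively.
\item A continuum of finite $\hm^1$-measure is locally connected, any two of its points are joined in it by a rectifiable arc, and it is the union of an $\hm^1$-null set and countably many rectifiable arcs.
\end{enumerate}

\subsection{Parametrizations}\label{sec:param}
By the uniformization theorem of Ntalampekos and Romney \cite[Theorem 1.3]{NR22}, in the form given in \cite[Theorem 2.5]{MR24}, every metric surface $X$ admits a surjective sense-preserving map $u\in\Nl2(U,X)$ from a domain $U\subset\R^2$. We fix such a map. Its quasiconformality will not be used. By \cite[Theorem 8.1.49]{HKST15}, $U$ is the union of a null set $G_0$ and countably many compact sets on which $u$ is Lipschitz.

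\section{Area of images under sense-preserving maps}

In this section $X$ and $Y$ are metric surfaces. We say that $f\colon X\to Y$ has \emph{locally finite area} if every point has an open neighborhood $V$ carrying a finite Borel measure $\nu$ with
\[
\hm^2(f(A))\le\nu(A)\quad\text{for all Borel sets }A\subset V.
\]
We will show that each of the conditions (a)--(c) implies this property.

\begin{lemma}\label{lem:base}
Let $f\in\Nl1(X,Y)$ be sense-preserving. The topology of $X$ has a countable base of Jordan domains $\Omega_i\Subset X$ such that each $f|_{\partial\Omega_i}$ is a rectifiable closed curve. The set $\mathcal N=\bigcup_if(\partial\Omega_i)$ has zero area, and
\begin{equation}\label{eq:mult}
N(y,f,\Omega)\le\deg(y,f,\Omega)
\end{equation}
for every domain $\Omega\Subset X$ and every $y\notin\mathcal N\cup f(\partial\Omega)$.
\end{lemma}

\begin{proof}
Let $g\in\Ll1(X)$ be an upper gradient of $f$, and let $D\subset X$ be a closed disc with $x$ in its interior. By Theorem \ref{thm:coarea}(i) there is a metric sphere $S$ about $x$, contained in the interior of $D$ and separating $x$ from $\partial D$, with $\int_S(1+g)\,d\hm^1<\infty$. By (T1) and (T3), $S$ contains a Jordan curve that surrounds $x$. This curve is rectifiable and $g$ is integrable on it, so its image is rectifiable. The Jordan domains obtained in this way form a base, and we pass to a countable subfamily that is still a base. Clearly $\hm^2(\mathcal N)=0$.

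Let $y\notin\mathcal N\cup f(\partial\Omega)$ and let $x_1,\dots,x_m\in\Omega$ be distinct preimages of $y$. Choose members $V_k\ni x_k$ of the base with disjoint closures in $\Omega$. Then $\deg(y,f,\Omega)$ is the sum of the degrees on the $V_k$ and on the finitely many components of $\Omega\setminus\bigcup_k\overline{V_k}$ that meet $f^{-1}(y)$. Every term is at least one, so the sum is at least $m$.
\end{proof}

\begin{proposition}\label{prop:lusin}
There is an absolute constant $c_0$ such that every sense-preserving $f\in\Nl2(X,Y)$ satisfies
\[
\hm^2(f(A)\cap R_Y)\le c_0\int_A(\rho_f^u)^2\,d\hm^2\quad\text{for all Borel sets }A\subset X.
\]
\end{proposition}

\begin{proof}
By approximation and outer regularity, it suffices to prove the estimate for open sets $A\Subset X$, with $\rho_f^u$ replaced by an upper gradient $g\in\Ll2(X)$. Define a finite measure on $Y$ by $\mu(W)=\int_{A\cap f^{-1}(W)}g^2\,d\hm^2$. Fix $y\in f(A)\cap R_Y\setminus\mathcal N$. By Lemma \ref{lem:dens}(i), it is enough to show that
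\begin{equation}\label{eq:lowdens}
\mu(B(y,r))\ge\pi r^2/8\quad\text{for all small } r>0.
\end{equation}

Choose $x\in A\cap f^{-1}(y)$ and a member $\Omega$ of the base in Lemma \ref{lem:base} with $x\in\Omega\Subset A$. Then $y\notin f(\partial\Omega)$. Let $\gamma$ be a curve as in \eqref{eq:reg} with $\gamma(0)=y$. Regard $Y$ as a planar domain, and take a round open disc $D\subset Y$ about $y$ that contains neither $\gamma(\delta)$ nor $\gamma(-\delta)$. Choose $r_0>0$ such that the metric ball $B(y,r_0)$ lies in $D\setminus f(\partial\Omega)$. The function $v=d(y,f(\cdot))$ is continuous and has $g$ as an upper gradient.

For $0<t<r_0$ let $V$ be the component of $\{v<t\}$ containing $x$. Then $V\Subset\Omega$, $v=t$ on $\partial V$, and $\deg(y,f,V)\ge1$. The compact sets
\[
S_+=\partial V\cap f^{-1}(\gamma([0,\delta])),\qquad S_-=\partial V\cap f^{-1}(\gamma([-\delta,0]))
\]
are disjoint by \eqref{eq:reg}. We claim that some component $\sigma$ of $\partial V$ meets both.

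If not, (T2) splits $\partial V$ into disjoint compact sets $T_+$ and $T_-$ with $T_\pm\cap S_\pm=\emptyset$. On $T_\pm$, the homotopy $f-\gamma(\pm s)$, $0\le s\le\delta$, avoids the origin. It ends at a map into the convex set $D-\gamma(\pm\delta)$, which also avoids the origin. Hence $f-y\colon\partial V\to\R^2\setminus\{0\}$ is null-homotopic and $\deg(y,f,V)=0$. This contradiction proves the claim.

Thus there are $a,b\in\sigma$ with $f(a)=\gamma(-s_1)$ and $f(b)=\gamma(s_2)$, where $s_1,s_2\ge0$. Since $\gamma$ is $1$-Lipschitz and $v(a)=v(b)=t$, we have $s_1,s_2\ge t$, and \eqref{eq:reg} gives $d(f(a),f(b))\ge t$. In particular $\sigma\subset\Omega\cap v^{-1}(t)\cap\mathcal A_v$. By Theorem \ref{thm:coarea}(ii), $\hm^1(\sigma)<\infty$ for almost every $t$. For such $t$, (T3) provides a rectifiable arc from $a$ to $b$ in $\sigma$, so that
\[
t\le\int_{\Omega\cap v^{-1}(t)\cap\mathcal A_v}g\,d\hm^1 .
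\]
We integrate over $0<t<r<r_0$ and apply Theorem \ref{thm:coarea}(ii) once more:
\[
\frac{r^2}2\le\frac4\pi\int_{\Omega\cap\{v<r\}}g^2\,d\hm^2\le\frac4\pi\,\mu(B(y,r)).
\]
This is \eqref{eq:lowdens}.
\end{proof}

The case $f=u$ recovers \cite[Proposition 5.3]{MR26}, which we need in the following form.

\begin{corollary}\label{cor:patches}
Almost all of $R_X$ is covered by countably many disjoint patches $u(G)$, where $G\subset U$ is compact and $u|_G$ is bi-Lipschitz.
\end{corollary}

\begin{proof}
Proposition \ref{prop:lusin} gives $\hm^2(u(G_0)\cap R_X)=0$. By Theorem \ref{thm:kir}(ii) and (iii), almost all of $u(U\setminus G_0)$ is covered by countably many images of compact sets on which $u$ is bi-Lipschitz. By inner regularity we may replace these images by disjoint compact subsets of $R_X$.
\end{proof}

\begin{remark}
Conversely, almost every point of $u(U\setminus G_0)$ is regular. To see this, apply \eqref{eq:inR} to the images of horizontal segments and use Fubini's theorem on each bi-Lipschitz piece. So $X\setminus R_X$ agrees up to a null set with the singular part $u(G_0)$ of \cite{MR26}. In particular, almost every point of $X$ is regular if $u$ satisfies Lusin's condition (N).
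\end{remark}

\begin{proposition}\label{prop:finite}
Let $f\in\Nl1(X,Y)$ be sense-preserving. Under any of the conditions \textup{(a)}--\textup{(c)} of Theorem \ref{thm:main}, $f$ has locally finite area.
\end{proposition}

\begin{proof}
Case (b) is immediate from Proposition \ref{prop:lusin}. In the other two cases we use the Borel measure $\nu(A)=\int_YN(y,f,A)\,d\hm^2$, see \cite[2.10.10]{Fed69}. It satisfies $\hm^2(f(A))\le\nu(A)$, and we show that it is locally finite.

In Case (a), \eqref{eq:mult} bounds $\nu(\Omega_i)$ by the integral of the winding number of the rectifiable curve $f|_{\partial\Omega_i}$. The winding number about $y$ vanishes for $y$ outside a bounded set, and it is at most the number of times the curve meets the horizontal line through $y$. The integral of the latter number over all heights is at most the length of the curve. Hence $\nu(\Omega_i)<\infty$.

In Case (c), let $x\in X$ and $y_0=f(x)$. Take an open neighborhood $O\Subset X$ of the $x$-component of $f^{-1}(y_0)$. Applying (T2) to the subsets $\{x\}$ and $f^{-1}(y_0)\cap\partial O$ of $f^{-1}(y_0)\cap\overline O$, we find a domain $\Omega\Subset X$ with $x\in\Omega$ and $y_0\notin f(\partial\Omega)$. Let $W\Subset Y\setminus f(\partial\Omega)$ be a domain containing $y_0$. The degree is constant on $W$, so \eqref{eq:mult} gives
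\[
\nu(\Omega\cap f^{-1}(W))\le\deg(y_0,f,\Omega)\,\hm^2(W)<\infty.\qedhere
\]
\end{proof}

\section{Upper and lower gradients}

In this section we prove Theorem \ref{thm:grad}. Let $X$, $Y$, $p$ and $f$ be as in that theorem.

\subsection{Curves in a prescribed direction}
The images of line segments under $u$ are adapted to $2$-modulus, and a function in $L^1(X)$ need not be integrable along them. We replace them by level sets of Lipschitz functions.

\begin{lemma}\label{lem:level}
Let $G\subset U$ be compact with $u|_G$ bi-Lipschitz, let $w\in\R^2$ be a unit vector, and let $0\le g\in\Ll1(X)$ be Borel. For almost every line $\Lambda$ parallel to $w$, there are countably many rectifiable arcs $\gamma$ in $X$ with $\int_\gamma g\,ds<\infty$ that cover $\hm^1$-almost all of $u(G\cap\Lambda)$.
\end{lemma}

\begin{proof}
After subdividing $G$, we may assume that $u(G)$ lies in the interior of a closed disc $D\subset X$. Let $e\perp w$ be a unit vector, and let $v\colon X\to\R$ be a Lipschitz function with $v(u(z))=\langle z,e\rangle$ for $z\in G$. The Sobolev function $v\circ u$ is locally absolutely continuous on almost every line parallel to $e$. Hence its derivative in the direction $e$ exists and equals $1$ at almost every $z\in G$.

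Fix such a $z$ and put $t=\langle z,e\rangle$. For small $s_0>0$ the curve $\alpha(s)=u(z+se)$, $|s|\le s_0$, lies in $D$, and $v(\alpha(s))-t$ has the sign of $s$. So $v^{-1}(t)\cap D$ separates the endpoints of $\alpha$ in $D$, and by (T1) one of its components does. This component is not a point. It meets $|\alpha|$, and it can do so only at $u(z)$.

By Fubini's theorem and Theorem \ref{thm:coarea}(i), almost every $t$ now has two properties. First, $\hm^1$-almost every point of $u(G\cap\{\langle\cdot,e\rangle=t\})$ lies in a non-degenerate component of $v^{-1}(t)\cap D$. Second,
\[
\int_{v^{-1}(t)\cap D}(1+g)\,d\hm^1<\infty.
\]
By the second property there are only countably many non-degenerate components, and (T3) completes the proof.
\end{proof}

\subsection{Lipschitz pieces}
The second half of the next proof is the classical argument of Stepanov for approximate differentiability, see \cite[3.1.4 and 3.1.8]{Fed69}.

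\begin{lemma}\label{lem:lip}
The patches in Corollary \ref{cor:patches} can be chosen so that $f$ is Lipschitz on each of them.
\end{lemma}

\begin{proof}
Let $u(G)$ be one of the patches and put $F=f\circ u|_G$. By Lusin's theorem we may assume that $F$ is continuous. Let $g\in\Ll1(X)$ be an upper gradient of $f$. If $\gamma$ is a rectifiable arc with $\int_\gamma g\,ds<\infty$, then \eqref{eq:ug} and the Lebesgue differentiation theorem give
\[
\limsup_{|\gamma|\ni x'\to x}\frac{d(f(x'),f(x))}{d(x',x)}<\infty\quad\text{for $\hm^1$-almost every }x\in|\gamma|.
\]
We apply Lemma \ref{lem:level} to the coordinate directions $e_i$, $i=1,2$. On almost every line parallel to $e_i$, almost every $z\in G$ is a linear density point of the preimage of one of the arcs. It follows that for almost every $z\in G$ on such a line there is $m\in\mathbb N$ for which the set
\[
T_{i,m}(z)=\{s\in\R:\ z+se_i\in G,\ d(F(z+se_i),F(z))\le m|s|\}
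\]
has density one at $0$. Let $A_{i,m}$ be the set of $z\in G$ with
\[
|T_{i,m}(z)\cap[-r,r]|_1\ge1.9\,r\quad\text{for all }0<r\le1/m.
\]
These sets are compact because $F$ is continuous, and they increase with $m$. By Fubini's theorem, the sets $A_m=A_{1,m}\cap A_{2,m}$ cover almost all of $G$.

Almost every $z\in A_m$ is a density point of $A_m$ along its horizontal line. For such $z$ and small $r$, the set of $s\in T_{1,m}(z)\cap[-r,r]$ with $z+se_1\in A_m$ has measure at least $1.8\,r$. Moving vertically from the points $z+se_1$, we obtain
\begin{equation}\label{eq:good}
\bigl|\{z'\in G\cap(z+[-r,r]^2):\ d(F(z'),F(z))\le2mr\}\bigr|_2\ge3.4\,r^2 .
\end{equation}
Hence almost all of $G$ is covered by the compact sets $B_{m,n}$ of points $z\in G$ that satisfy \eqref{eq:good} for all $0<r\le1/n$.

Let $z_1,z_2\in B_{m,n}$ with $0<r:=2|z_1-z_2|\le1/n$. The squares $z_k+[-r,r]^2$ overlap in area at least $2.25\,r^2$, and the set in \eqref{eq:good} misses area at most $0.6\,r^2$ of its square. So the two sets have a common point, and $d(F(z_1),F(z_2))\le8m|z_1-z_2|$. As $F$ is bounded, it is Lipschitz on $B_{m,n}$. Inner regularity again makes the resulting patches disjoint.
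\end{proof}

\subsection{Proof of Theorem \ref{thm:grad}}\label{sec:gradproof}
Let $E=\varphi(G)$ be any patch on which $f$ is Lipschitz, with $\varphi$ bi-Lipschitz. For almost every $x=\varphi(z)\in E$, $z$ is a density point of $G$ and the metric differentials
\[
n_x=\md\varphi_z,\qquad n_x^f=\md(f\circ\varphi)_z
\]
exist, with $n_x$ a norm. At such a point the upper and lower limits in \eqref{eq:grad} are equal to
\[
L(x)=\max_{w\ne0}\frac{n_x^f(w)}{n_x(w)}\qquad\text{and}\qquad l(x)=\min_{w\ne0}\frac{n^f_x(w)}{n_x(w)},
\]
respectively. They are unchanged almost everywhere if $E$ is replaced by a compact subset. Therefore any two patches give the same values at almost every point of their intersection, and it suffices to prove \eqref{eq:grad} for the patches $E_j=u(G_j)$ of Lemma \ref{lem:lip}.

Put $\varphi_j=u|_{G_j}$. Let $E_j^*\subset E_j$ be a Borel set of full measure on which $n_x$ and $n_x^f$ are defined as above and are Borel functions of $x$. Set $L=l=0$ outside $\bigcup_jE_j^*$. The set $Z=R_X\setminus\bigcup_jE_j^*$ is null.

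Let $\gamma$ be parametrized by arclength, with $f\circ\gamma$ absolutely continuous. On $T=\gamma^{-1}(E_j^*)$ the map $\varphi_j^{-1}\circ\gamma$ is Lipschitz, so it has a derivative $w(t)$ relative to $T$ at almost every $t\in T$. Taking difference quotients along $T$, we get for almost every $t\in T$ that $n_{\gamma(t)}(w(t))=|\gamma'|(t)=1$ and
\begin{equation}\label{eq:chain}
|(f\circ\gamma)'|(t)=\frac{n_{\gamma(t)}^f(w(t))}{n_{\gamma(t)}(w(t))}.
\end{equation}
For $p$-almost every $\gamma$, the curve $f\circ\gamma$ is absolutely continuous and $\gamma^{-1}(Z)$ is null. Together with \eqref{eq:inR} and \eqref{eq:chain}, this gives
\[
l(\gamma(t))\le|(f\circ\gamma)'|(t)\le L(\gamma(t))\quad\text{for almost every }t.
\]
Thus $L$ satisfies \eqref{eq:ug} and $l$ satisfies \eqref{eq:lg} on $p$-almost every curve.

Conversely, let $\rho\in\Ll p(X)$ be a $p$-weak upper gradient and $\rho'$ a $p$-weak lower gradient of $f$. Choose an upper gradient $g\in\Ll p(X)$ of $f$ such that $g\geq\rho$, $g=\infty$ on $Z$, and $g$ has infinite integral over every curve that is exceptional for $\rho$ or for $\rho'$. If $\gamma$ is parametrized by arclength and $\int_\gamma g\,ds<\infty$, then \eqref{eq:ug} for $\rho$ and \eqref{eq:lg} for $\rho'$ hold on all subcurves. Differentiation yields
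\[
\rho'(\gamma(t))\le|(f\circ\gamma)'|(t)\le\rho(\gamma(t))\quad\text{for almost every }t.
\]
Fix $j$ and a unit vector $w$, and apply this to the arcs given by Lemma \ref{lem:level} for $G_j$, $w$ and $g$. For almost every $t$ with $\gamma(t)\in u(G_j\cap\Lambda)$, we have $\gamma(t)\in E_j^*$, and the vector $w(t)$ in \eqref{eq:chain} is parallel to $w$. By Fubini's theorem,
\[
\rho'(x)\le\frac{n_x^f(w)}{n_x(w)}\le\rho(x)\quad\text{for almost every }x\in E_j.
\]
Letting $w$ run through a countable dense set of directions, we obtain $\rho'\le l$ and $L\le\rho$ almost everywhere in $R_X$. Since $L=0$ outside $R_X$, it follows that $\rho_f^u=L$. Outside $R_X$ we then have $\rho'\le\rho_f^u=0$ almost everywhere. So $l$ is the maximal $p$-weak lower gradient. \qed

\section{Proof of the main theorem}

We keep the notation of Section \ref{sec:gradproof}, with $p=1$, and define
\[
\jac(x)=\frac{J(n_x^f)}{J(n_x)}\quad\text{for }x\in\bigcup_jE_j^*.
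\]
We compare $\jac$ first with $J_f$ and then with $\rho_f^u\rho_f^l$.

\begin{proposition}\label{prop:jac}
Let $f\in\Nl1(X,Y)$. Then $J_f\ge\jac$ almost everywhere in $R_X$. If $f$ has locally finite area, then $J_f=\jac$ almost everywhere in $R_X$.
\end{proposition}

\begin{proof}
By Lusin's theorem and Theorem \ref{thm:kir}(iii), almost all of $R_X$ is covered by countably many compact sets $E\subset E_j^*$ such that $\jac|_E$ is continuous, and either $\jac|_E=0$ or $f|_E$ is injective. Theorem \ref{thm:kir}(ii), applied to $\varphi_j$ and to $f\circ\varphi_j$, gives
\begin{equation}\label{eq:area}
\hm^2(f(A))=\int_A\jac\,d\hm^2\quad\text{for Borel sets }A\subset E.
\end{equation}
By Theorem \ref{thm:kir}(iv),
\[
\lim_{r\to0}\frac{\hm^2(f(\oB(x,r)\cap E))}{\pi r^2}=\jac(x)\quad\text{for almost every }x\in E.
\]
This proves the first claim. If $f$ has locally finite area, then Lemma \ref{lem:dens}(ii) shows that
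\[
\hm^2(f(\oB(x,r)\setminus E))\le\nu(\oB(x,r)\setminus E)=o(r^2)
\]
for almost every $x\in E$, and the second claim follows.
\end{proof}

The first estimate below appears in \cite[Lemma 2.9]{MR23} when $n_x$ is the euclidean norm.

\begin{lemma}\label{lem:norms}
Almost everywhere in $R_X$ we have $\frac12Ll\le\jac\le2Ll$. If $Y=\R^2$, then $\frac2\pi Ll\le\jac\le\frac4\pi Ll$.
\end{lemma}

\begin{proof}
If $n_x^f$ is not a norm, then $l=\jac=0$. Otherwise let $B_1$ and $B_2$ be the closed unit balls of $n_x$ and $n_x^f$. Then $\jac=|B_1|_2/|B_2|_2$ and $lB_2\subset B_1\subset LB_2$.

For the unit ball $B$ of a norm and $a\in\R^2$, put $m_B(a)=\max_{b\in B}|\det(a,b)|$. If $a\in\partial B$, then
\[
2m_B(a)\le|B|_2\le4m_B(a).
\]
Indeed, $B$ contains the parallelogram with vertices $\pm a,\pm b$ for every $b\in B$. On the other hand, the chords of $B$ parallel to $a$ have length at most $2|a|$, and the width of $B$ orthogonal to $a$ is $2m_B(a)/|a|$. If $B$ is an ellipse, then $|B|_2=\pi m_B(a)$.

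Choose $a,a'\in\partial B_1$ with $n_x^f(a)=L$ and $n_x^f(a')=l$. Then $a/L$ and $a'/l$ lie on $\partial B_2$, and
\begin{align*}
|B_1|_2&\ge2m_{B_1}(a)\ge2Ll\,m_{B_2}(a/L),\\
|B_1|_2&\le4m_{B_1}(a')\le4Ll\,m_{B_2}(a'/l).
\end{align*}
Both values of $m_{B_2}$ lie between $|B_2|_2/4$ and $|B_2|_2/2$. If $Y=\R^2$, then $B_2$ is an ellipse and both equal $|B_2|_2/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Where $\rho_f^u=0$ we have $K_f=C_f=1$, and there is nothing to prove. By Theorem \ref{thm:grad}, almost every other point lies in $R_X$ and satisfies $\rho_f^u=L>0$ and $\rho_f^l=l$. If $f\in\FDP(X,Y)$, then Lemma \ref{lem:norms} and Proposition \ref{prop:jac} give, at almost all of these points,
\[
L^2\le K_f\,Ll\le2K_f\,\jac\le2K_f\,J_f .
\]
This is Part (1). In Part (2), $f$ has locally finite area by Proposition \ref{prop:finite}, so
\[
L^2\le C_f\,J_f=C_f\,\jac\le2C_f\,Ll ,
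\]
that is, $K_f\le2C_f$. For $Y=\R^2$ we use the second estimate of Lemma \ref{lem:norms}.

For sharpness, let $f$ be the identity map between normed planes $X$ and $Y$ with unit balls $B_1$ and $B_2$. Then $C_f/K_f=Ll/\jac$. Let $k\geq1$, and let $B_1$ be the rhombus with vertices $(\pm k,0)$ and $(0,\pm1)$.
\begin{itemize}
\item If $B_2=[-1,1]^2$, then $L=k$, $l=k/(k+1)$ and $\jac=k/2$. So $C_f/K_f\to2$ as $k\to\infty$, and for the inverse maps the ratio tends to $1/2$.
\item If $B_2$ is the unit disc, then $L=k$, $l=k/\sqrt{k^2+1}$ and $\jac=2k/\pi$. So $C_f/K_f\to\pi/2$.
\end{itemize}
Finally, if $B_1=[-k,k]\times[-1,1]$ and $B_2$ is the unit disc, then $L=\sqrt{k^2+1}$, $l=1$ and $\jac=4k/\pi$. So $K_f/C_f\to4/\pi$.
\end{proof}

\begin{remark}
The proof of Part (1) uses neither continuity nor degree. The inequality $\rho_f^u\rho_f^l\le2J_f$ holds almost everywhere for every $\Nl1$-map from a metric surface to a separable metric space.
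\end{remark}

\section{Quasiconformal homeomorphisms}

For a homeomorphism $f\colon X\to Y$, let $\operatorname{Jac}_f$ be the Radon--Nikodym derivative of the measure $A\mapsto\hm^2(f(A))$ with respect to $\hm^2$. By Williams' theorem \cite[Theorem 1.1]{Wil12}, Condition (3) of Corollary \ref{cor:qc} holds with constant $C$ if and only if $f\in\Nl2(X,Y)$ and $(\rho_f^u)^2\le C\operatorname{Jac}_f$ almost everywhere.

\begin{proof}[Proof of Corollary \ref{cor:qc}]
We orient $Y$ so that $f$ is sense-preserving. Conditions (1) and (2) are equivalent by Theorem \ref{thm:main}. If $f\in\Nl2(X,Y)$, then \eqref{eq:area} and Proposition \ref{prop:jac} give $\operatorname{Jac}_f=\jac=J_f$ almost everywhere in $R_X$, while $\rho_f^u=0$ almost everywhere else. So (2) and (3) are equivalent by Williams' theorem. The same theorem gives $f^{-1}\in\Nl2(Y,X)$ if $f$ is geometrically quasiconformal.

Now assume (1) and $f^{-1}\in\Nl2(Y,X)$. We have $\rho_f^u=0$ almost everywhere outside the patches $E_j$. By Proposition \ref{prop:lusin}, the sets $f(E_j)$ therefore cover almost all of $R_Y$. By Theorem \ref{thm:kir}(ii) and (iii), almost all of $R_Y$ is then covered by countably many patches $f(E)$, where $E$ is a patch in $X$ and $f|_E$ is bi-Lipschitz. Formula \eqref{eq:grad}, applied to $f$ and to $f^{-1}$, shows that
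\[
\rho^u_{f^{-1}}\circ f=1/\rho_f^l\quad\text{and}\quad\rho^l_{f^{-1}}\circ f=1/\rho_f^u\quad\text{almost everywhere in }E.
\]
Since $K_{f^{-1}}=1$ almost everywhere outside $R_Y$, we get $\|K_{f^{-1}}\|_\infty\le\|K_f\|_\infty$, and equality follows by symmetry. Thus $f^{-1}$ satisfies (3) as well.
\end{proof}

\section{A counterexample for general targets}

We now prove Theorem \ref{thm:example}. The map has rank one on a set $A$ of positive area. Arbitrarily close to $A$ it covers, many times over, pieces of $Y$ that have large area but cost little energy. We identify $\R^2$ with $\C$.

\subsection{A planar map}
Put $w_j=100^{-j-1}$ and $\lambda_j=(2^j+\frac12)\pi$ for $j\ge0$. Starting from $[0,1]$, remove at step $j$ the concentric open interval of length $2w_j$ from each of the $2^j$ remaining intervals. The intervals remaining before step $j$ have length between $2^{-j-1}$ and $2^{-j}$, and the resulting Cantor set $\mathcal C$ has positive measure. Below, $I$ is a removed interval, $j$ is the step at which it is removed, $c_I$ is its center, and $\Delta_I\subset\C$ is the open disc with diameter $I$. Let
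\[
\Omega=(0,1)\times(-1,1),\qquad S_I=I\times(-1,1),\qquad P_j(\zeta)=\frac{\sinh\lambda_j\zeta}{\sinh\lambda_j}.
\]
Define $h\colon\Omega\to\C$ by $h(x)=x_1$ if $x_1\in\mathcal C$, and by
\[
h(x)=c_I+w_jP_j\bigl(s+ix_2(1-|s|)\bigr),\qquad s=\frac{x_1-c_I}{w_j},\qquad\text{if }x\in S_I.
\]
For $|s|+|t|\le1$ we have
\[
|\sinh\lambda_j(s+it)|^2=\sinh^2\lambda_js+\sin^2\lambda_jt\le\sinh^2\lambda_j(|s|+|t|)\le\sinh^2\lambda_j .
\]
So $h(S_I)\subset\overline{\Delta_I}$. Also $|P_j'(s+it)|\le2\lambda_j$ and $P_j(\pm1)=\pm1$. Hence $h_I=(h-x_1)\chi_{S_I}$ is $10\lambda_j$-Lipschitz, and $|h_I|\le2w_j$. Since
\begin{equation}\label{eq:sum}
\sum_j2^j\lambda_j\sqrt{w_j}<\infty,
\end{equation}
the series $h=x_1+\sum_Ih_I$ converges uniformly and in $W^{1,2}(\Omega)$.

We have $\det Dh=w_j(1-|s|)|P_j'|^2>0$ almost everywhere in $S_I$, and $\det Dh=0$ almost everywhere outside the strips. Let $V\Subset\Omega$ be a domain and $y\in h(V)\setminus h(\partial V)$. Let $\eta\ge0$ be a smooth function with integral one and $\eta(y)>0$, supported in a disc about $y$ that misses $h(\partial V)$. The degree formula for smooth maps passes to $h$ by mollification and gives
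\[
\deg(y,h,V)=\int_V\eta(h)\det Dh\,dx>0,
\]
because the strips are dense. Thus $h$ is sense-preserving.

The fiber over $c_I$ is
\[
Z_I=\bigl\{\bigl(c_I,\,m/(2^j+\tfrac12)\bigr):\ m\in\mathbb Z,\ |m|\le2^j\bigr\}.
\]
The map $h$ is bi-Lipschitz near each point of $Z_I$, and every point of $\{c_I\}\times(-1,1)$ is within distance $2^{-j}$ of $Z_I$.

\subsection{The surfaces}
Points have zero $1$-capacity. So there are smooth functions $0\le\beta_I\le2^{-j}$, compactly supported in $S_I$, with $\beta_I=2^{-j}$ near $Z_I$ and $\int|\nabla\beta_I|\le w_j$. Let $X\subset\R^3$ be the graph over $\Omega$ of the continuous function $\beta=\sum_I\beta_I$. The part of $X$ over $S_I$ has area at most $5w_j$, so $X$ is a metric surface of finite area.

Choose a closed disc $D_I\subset\Delta_I$ with center $c_I$ and radius $r_I$ so small that the following holds. The function $\beta$ equals $2^{-j}$ near $h^{-1}(D_I)$, and $h^{-1}(D_I)$ consists of one set around each point of $Z_I$, which has diameter at most $2^{-j}$ and is mapped by $h$ bi-Lipschitzly onto $D_I$.

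Next we recall a construction that goes back to Cesari \cite{Ces42}, see also \cite{MM95}. Let $0<\varepsilon<1$. For a dyadic subsquare $Q$ of $[-1,1]^2$ of generation $k\ge1$, let $q_Q$ be the vector from the center of its parent to its own center. Choose inductively closed discs $B_Q$ in the unit disc, of diameter at most $2^{-k}$ and disjoint within each generation, and Lipschitz functions $0\le\psi_Q\le1$ supported in $B_Q$. We require that $\|\nabla\psi_Q\|_2\le\varepsilon8^{-k}$ and that $\psi_Q=1$ on a smaller disc which contains the discs of the four children of $Q$. This is possible because points have zero $2$-capacity. The series
\[
\Psi^\varepsilon=\sum_Qq_Q\psi_Q
\]
converges uniformly, and $\sum_Q\|D(q_Q\psi_Q)\|_2\le\varepsilon$. The map $\Psi^\varepsilon$ takes the Cantor set $\Sigma$ defined by the discs onto $[-1,1]^2$, and it is locally Lipschitz outside $\Sigma$. Its graph over each of the $4^k$ discs of generation $k$ has diameter at most a constant times $2^{-k}$. So the graph over $\Sigma$ has bounded area, and the rest of the graph over the unit disc has area at most $\int(1+|D\Psi^\varepsilon|^2)$, integrated over that disc. Altogether, the graph over the closed unit disc has area at most an absolute constant $M$.

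Put $\Psi_I(z)=2^{-j}\Psi^{\varepsilon_I}((z-c_I)/r_I)$, with $\varepsilon_I$ to be chosen, and $\Psi=\sum_I\Psi_I$. Let $Y\subset\R^4$ be the graph of the continuous map $\Psi\colon\C\to\R^2$, and let $Y_I$ be its part over $D_I$. Then
\begin{equation}\label{eq:YI}
4\cdot4^{-j}\le\hm^2(Y_I)\le M4^{-j}.
\end{equation}
Since $\sum_j2^j4^{-j}<\infty$ and $Y$ is flat elsewhere, $Y$ is a metric surface.

\subsection{Proof of Theorem \ref{thm:example}}
Define $f\colon X\to Y$ by
\[
f(x,\beta(x))=\bigl(h(x),\Psi(h(x))\bigr).
\]
It is sense-preserving because $h$ is. The projection $X\to\Omega$ is $1$-Lipschitz. So $f$, as a map into $\R^4$, is a uniformly convergent series of Lipschitz maps, coming from $x_1$, from the $h_I$, and from the terms of the $\Psi_I\circ h$. The pointwise Lipschitz constants of the $h_I$ have summable norms in $L^2(X)$ by \eqref{eq:sum}. The terms of $\Psi_I\circ h$ are supported over $h^{-1}(D_I)$, where $X$ is flat and $h$ is bi-Lipschitz on each piece. We choose $\varepsilon_I$ so small that the corresponding norms add up to at most $4^{-j}$. The sum of all these pointwise Lipschitz constants is an upper gradient of $f$ in $L^2(X)$. Hence $f\in\Nl2(X,Y)$.

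Let $A\subset X$ be the part over $\Omega\cap(\mathcal C\times\R)$. It is flat, has positive area, and is a union of segments, so $A\subset R_X$. On $A$ the map $f$ is the projection to the first coordinate. By Theorem \ref{thm:grad}, $\rho_f^u=1$ and $\rho_f^l=0$ almost everywhere in $A$. Thus $f\notin\FDP(X,Y)$.

Over each strip $S_I$, the surface $X$ is smooth and $f$ has finite fibers. Propositions \ref{prop:finite} and \ref{prop:jac} give $J_f=\jac\le2(\rho_f^u)^2$ almost everywhere there, and $\jac>0$ because $\det Dh>0$. It remains to bound $J_f$ from below and from above on $A$.

Let $x\in A$ and $j\ge0$. Some interval $I$ of step $j$ satisfies $|x_1-c_I|\le2^{-j}$. The ball $\oB(x,4\cdot2^{-j})$ then contains the part of $X$ over one of the pieces of $h^{-1}(D_I)$, so its image contains $Y_I$. By \eqref{eq:YI}, $J_f(x)\ge1/(4\pi)$. We conclude that $J_f>0$ almost everywhere, and so $f\in\FDA(X,Y)$.

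For the upper bound, note that by the Borel--Cantelli lemma almost every $x_1\in\mathcal C$ has positive distance from every $I$ and satisfies $\dist(x_1,I)\ge w_j$ for all but finitely many $I$. For such $x_1$ and small $r$, every $I$ that meets $[x_1-r,x_1+r]$ has $w_j\le r$. Therefore the part of $f(\oB(x,r))$ outside the sets $Y_I$ lies in a flat disc of radius $3r$. Moreover, $f(\oB(x,r))$ can meet $Y_I$ only if $I$ meets $[x_1-r,x_1+r]$ and $2^{-j}\le r$, since $f^{-1}(Y_I)$ lies at height $2^{-j}$. There are at most $9r2^j$ such intervals of step $j$. Hence
\[
\hm^2(f(\oB(x,r)))\le9\pi r^2+\sum_{2^{-j}\le r}9r2^j\cdot M4^{-j}\le(9\pi+18M)r^2 .
\]
So $J_f$ is essentially bounded on $A$, and $J_f\in L^1(X)$. This proves the first statement.

For the second statement, replace all the maps $\Psi^{\varepsilon_I}$ by one smooth map that is supported in the unit disc and whose image contains $[-1,1]^2$. Then \eqref{eq:YI} still holds for some $M$. Outside the null set lying over $\mathcal C$, the surface $Y$ is smooth, so almost every point of $Y$ is regular. If $p<2$, then $\|D\Psi_I\|_p\to0$ as $r_I\to0$, while the bi-Lipschitz constants of $h$ near $Z_I$ do not depend on $r_I$. Small enough radii $r_I$ therefore give $f\in\Nl p(X,Y)$. The estimates for the gradients and for $J_f$ are unchanged. \qed

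\end{document}
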